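\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OUT}{\textsc{Out}}
\newcommand{\IN}{\textsc{In}}
\newcommand{\SBL}{\textsc{Small Blossom Liquidation}}
\newcommand{\FVR}{\textsc{Free Vertex Reduction}}
\newcommand{\Fin}{\textsc{Finalization}}
\newcommand{\Liq}{\textsc{Liquidationist}}
\newcommand{\SearchOne}{\textsc{SearchOne}}
\newcommand{\QES}{\textsc{QEdmondsSearch}}
\newcommand{\Refresh}{\textsc{Refresh}}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\due}{due}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\OPT}{OPT}

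\title{Faster Quantum Algorithms for Maximum-Weight Perfect Matching\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest known quantum algorithm for maximum-weight perfect matching (MWPM) in general graphs, due to Mirsohi, Irani, and Goodrich, takes $\Ot(nm^{2/3}\log W)$ time, where $W$ bounds the integer edge weights. It beats the classical scaling algorithms only when $m$ exceeds $n^{3/2}$. We give an algorithm that takes $\Ot(n\sqrt m\log W)$ time in the same QRAM model. This beats the classical bound at every density above linear, and on dense graphs it is nearly linear in the size of the input. The main ingredient is a quantum implementation of a complete Edmonds search, including dual adjustments and blossom expansions, in $\Ot(\sqrt{mn})$ time. This answers an open question of those authors. We also show that an MWPM can be found with $O(n^{7/4}\log^2(nW))$ quantum queries to the weight matrix, whereas classical algorithms need $\Omega(n^2)$. For bipartite graphs the query bound improves to $O(n^{3/2}\log^{5/2}(nW))$, which is optimal up to logarithmic factors.
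\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges, and integer edge weights of magnitude at most $W$. The \emph{maximum-weight perfect matching} (MWPM) problem asks for a heaviest set of edges that covers each vertex exactly once.

Combinatorial algorithms for this problem descend from the primal-dual method of Edmonds~\cite{Edm65}. Its basic operation is the \emph{Edmonds search}. A search grows alternating trees along tight edges while it adjusts the dual variables. Along the way it contracts odd cycles into \emph{blossoms} and expands blossoms whose dual variables have run out. Combined with weight scaling, such searches solve MWPM in $\Ot(m\sqrt n\log W)$ time~\cite{GT91,DPS}. Unweighted matching has recently been solved in almost-linear time~\cite{OAI}, but we know of no comparable bound for MWPM.

Mirsohi, Irani, and Goodrich~\cite{MIG} found the first quantum speedup for MWPM in general graphs. Their algorithm takes $\Ot(nm^{2/3}\log W)$ time for $m\ge n^{3/2}$. It accelerates the subroutine that performs a single dual adjustment. Complete Edmonds searches remain classical, and speeding them up is the first open problem of that paper.

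We solve this problem and obtain an MWPM algorithm that takes
\[
   \Ot(n\sqrt m\,\log W)
\]
time for all $m$. The gain is a factor of $m^{1/6}$ over~\cite{MIG} and a factor of $\sqrt{m/n}$ over the classical scaling algorithms. On dense graphs the exponent of $n$ falls from $7/3$ to $2$, which cannot be improved when the time to load the input is counted. We also show that if only accesses to the input are counted, the exponent falls to $7/4$. To our knowledge, this is the first subquadratic query bound for MWPM in general graphs with polynomially large weights. Appendix~\ref{app:prior} reviews earlier work.

\subsection{The Model of Computation}

Our time bounds are for the quantum random access memory (QRAM) model~\cite{GLM08}, as used in~\cite{MIG}. Memory is written classically and can be read in superposition. The graph is given by adjacency lists. We charge for loading it and for all later writes. Arithmetic on $O(\log(nW))$-bit words has unit cost. A read-only classical routine that takes polylogarithmic time can be run in superposition with polylogarithmic overhead.

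We assume that $W\ge2$ and that $G$ has a perfect matching, so $m\ge n/2$. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$. Both conventions refer to the whole input graph, even when a subroutine is run on a subgraph.

Our query bounds are for the matrix model. A query to a pair of vertices returns the weight of the edge between them, or reports that there is none. All other computation is free.

\subsection{Main Results and Technical Contributions}

Like~\cite{MIG}, we use the \Liq{} algorithm of Duan, Pettie, and Su~\cite{DPS}. It has three expensive procedures, whose costs are balanced by a parameter $\tau$. Two of them consist of complete Edmonds searches. Table~\ref{tab:costs} shows the effect of performing each search in $\Ot(\sqrt{mn})$ time (Theorem~\ref{th:search}). The choice $\tau=\lceil\sqrt n\rceil$ then gives our main result, Theorem~\ref{th:main}.

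\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Procedure} & \textbf{Classical~\cite{DPS}} & \textbf{Quantum~\cite{MIG}} & \textbf{This work}\\
\hline
\SBL & $\tau m$ & $n\tau^2$ & $\tau\sqrt{mn}$\\
\FVR & $\tau m$ & $\tau\sqrt{mn}$ & $\tau\sqrt{mn}$\\
\Fin & $mn/\tau$ & $mn/\tau$ & $(n/\tau)\sqrt{mn}$\\
\hline
Total for the best $\tau$ & $m\sqrt n$ & $nm^{2/3}$ & $n\sqrt m$\\
\hline
\end{tabular}
\caption{Running times, omitting a factor $\Ot(\log W)$.}
\label{tab:costs}
\end{table}

Our starting point is the quantum version of Dijkstra's algorithm due to D\"urr, Heiligman, H{\o}yer, and Mhalla~\cite{DHHM}. It divides the reached vertices into logarithmically many groups and keeps a short list of the best edges leaving each group. An Edmonds search presents two further difficulties. Expanding a blossom can return its vertices to the unreached state with shifted dual variables, and this can happen to one vertex linearly many times. Contracting a blossom can make a whole list of edges useless.

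We handle expansions by cutting the unreached blossoms into dyadic intervals and by ranking edges according to a lower bound on when they can matter. We handle contractions by listing a light \emph{forest} of edges, of which each union can spoil only one.

The query bounds (Theorem~\ref{th:query} and Corollary~\ref{cor:bip}) rest on a separate idea. Lin and Lin~\cite{LL} obtained a speedup for unweighted matching from the fact that a pair found to be a non-edge never needs to be examined again. With weights, the same pair may have to be compared with many thresholds. We reduce MWPM to logarithmically many instances in which each pair has only logarithmically many possible weights, which restores the argument.

\section{Our Quantum Edmonds Search}
\label{sec:search}

\subsection{Blossom Basics and Dual Variables}

Let $M$ be a matching. A \emph{trivial blossom} is a single vertex. A nontrivial blossom consists of an odd number of disjoint blossoms, its \emph{children}, joined in a cycle. The cycle edges are alternately matched and unmatched, except that both cycle edges at the \emph{base} child are unmatched. We identify a blossom with its vertex set.

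A \emph{state} consists of $M$, a laminar family $\Omega$ of blossoms that is closed under taking children and contains all trivial blossoms, a number $y(v)$ for each vertex, and a number $z(B)\ge0$ for each nontrivial $B\in\Omega$. The maximal members of $\Omega$ are the \emph{root blossoms}. Put
\[
   yz(u,v)=y(u)+y(v)+\sum_{B\in\Omega:\ u,v\in B}z(B).
\]
The state is \emph{exact} for weights $w$ if $yz(e)\ge w(e)$ for every edge, with equality on matched edges and on the cycle edges of blossoms. It is \emph{relaxed} if $yz(e)\ge w(e)-2$ for every edge and $yz(e)\le w(e)$ on matched edges and cycle edges. If a state is exact and $M$ is perfect, then $M$ is an MWPM~\cite{Edm65}. For an edge between different root blossoms we write
\[
  \slack(u,v)=y(u)+y(v)-w(u,v).
\]

\subsection{The Events of a Search}

An Edmonds search is given an exact state, a set $F$ of free vertices, and possibly a time limit. It labels the root blossoms that contain vertices of $F$ as \OUT{} and leaves the others unlabeled. A vertex carries the label of its root blossom.

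A clock $t$ then runs from $0$. The value $y(v)$ falls at rate $1$ on \OUT{} vertices and rises at rate $1$ on \IN{} vertices. The value $z(B)$ rises at rate $2$ on nontrivial \OUT{} root blossoms and falls at rate $2$ on nontrivial \IN{} root blossoms. The clock pauses for three kinds of event.

\begin{description}
\item[Grow.] An edge from an \OUT{} vertex to an unlabeled root blossom $X$ has slack $0$. If $X$ is free, the search augments and stops. Otherwise $X$ becomes \IN{} and the root blossom matched to $X$ becomes \OUT{}.
\item[Join.] An edge between two \OUT{} root blossoms has slack $0$. If they lie in different alternating trees, the search augments and stops. Otherwise the odd cycle closed by the edge becomes a new \OUT{} blossom.
\item[Expand.] A nontrivial \IN{} root blossom has $z=0$ and is replaced by its children. The children on the even-length path from the entering tree edge to the base are labeled \IN{} and \OUT{} alternately. The rest are unlabeled.
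\end{description}

Simultaneous events may be taken in any order. The search also stops at the time limit, and it finishes by dissolving root blossoms with $z=0$. It keeps the state exact. All event times are integers if the weights and the $z$-values are even and the $y$-values are integers that have the same parity on $F$~\cite[Section~2]{DPS}.

\begin{fact}\label{f:events}
A vertex that becomes \OUT{} stays \OUT{}. Every root blossom that is not \OUT{} belongs to the initial family $\Omega$. A search has $O(n)$ events, and carrying them out takes $\Ot(n)$ time in total.
\end{fact}

Indeed, new blossoms are \OUT{} and only \IN{} blossoms are expanded. So only $O(n)$ root blossoms ever exist, and each is relabeled at most twice. Dual variables are stored as linear functions of $t$. Apart from the final augmentation, an event takes $\Ot(1)$ time for each root blossom that it involves. The only expensive task is to decide which event comes next.

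\subsection{Overview of \QES}

\paragraph{Pieces and atoms.}
Number the vertices so that every member of the initial family $\Omega$ is an interval. Call a root blossom that is not \OUT{} a \emph{piece}. By Fact~\ref{f:events}, pieces are intervals. An \emph{atom} is a maximal dyadic interval inside a piece, so each piece is the disjoint union of $O(\log n)$ atoms.

When a piece is expanded, each of its atoms either remains an atom of one child or breaks into smaller atoms. When a piece becomes \OUT{}, its atoms disappear. Hence each dyadic interval is an atom during at most one stretch of the search.

\paragraph{Due times.}
An \emph{arc} $(u,v)$ is an edge directed from an \OUT{} vertex $u$ to a vertex $v$ in another root blossom. Its \emph{due time} is
\[
\due(u,v)=
\begin{cases}
 t+\slack(u,v)/2 & \text{if $v$ is \OUT{}},\\
 t+\slack(u,v) & \text{if $v$ is unlabeled},\\
 t+z(X)/2+\slack(u,v) & \text{if $v$ lies in a nontrivial \IN{} piece $X$},\\
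 \infty & \text{if $v$ is a trivial \IN{} piece}.
\end{cases}
\]
In the first two cases this is the time at which the arc will cause an event if nothing else happens first. In the third case it is at least the time $t+z(X)/2$ at which $X$ is scheduled to expand.

\paragraph{Steps and periods.}
We measure the progress of a search in \emph{steps}. An event contributes one step for each atom of each piece that it creates, relabels, or expands. It also contributes one step for each union of two \OUT{} root blossoms. Here we regard a contraction as first relabeling the \IN{} blossoms on the cycle as \OUT{} and then uniting the blossoms two at a time. The initial labeling counts as an event. By Fact~\ref{f:events}, the total number of steps is
\[
   S=O(n\log n).
\]
A vertex becomes \OUT{} in the step that belongs to its atom.

Suppose that $s$ steps have been taken. The binary expansion of $s$ splits $\{1,\dots,s\}$ into consecutive intervals whose lengths are decreasing powers of two. We call these the \emph{current periods}. For a period $J$, let $P_J$ be the set of vertices that became \OUT{} during the steps in $J$. A period $J$ is current only while $\max J\le s<\max J+|J|$. Thus a list of $|J|$ candidate events, computed when $J$ becomes current, is long enough to outlast $J$.

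\paragraph{Candidate events.}
For each atom $I$ we store $\best(I)$, the arc of least slack among the arcs into $I$ that have been found so far. A priority queue holds three kinds of entry:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $\best(I)$ for each unlabeled atom $I$, keyed by its due time;
\item the \OUT--\OUT{} arcs found so far, keyed by their due times;
\item each nontrivial \IN{} piece, keyed by its expansion time.
\end{enumerate}
An entry of the second kind is discarded if, on reaching the front, it lies inside one root blossom. We prove that the front of this queue is always a true next event.

\section{Proofs and Pseudocode for \QES}
\label{sec:proofs}

\subsection{Quantum Subroutines}

\begin{lemma}[Grover search~\cite{BBHT}]\label{le:grover}
Suppose that $k$ of $N$ items are marked, and that an item can be tested in $\Ot(1)$ time. With high probability, one can
\begin{enumerate}\setlength{\itemsep}{0pt}
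\item[(a)] return a uniformly random marked item in $\Ot(\sqrt{N/k})$ time, and
\item[(b)] return the first marked item in $\Ot(\sqrt j)$ time, where $j$ is its position.
\end{enumerate}
If $k=0$, both procedures report this in $\Ot(\sqrt N)$ time.
\end{lemma}

Part (b) follows from part (a) by doubling and binary search.

Now suppose that each of $N$ items is either void or an edge of a multigraph with a numerical key. Ties between keys are broken by position. Given $K\ge1$ and a set $R$ of items, let $\Kr(R)$ be the first $K$ edges that Kruskal's algorithm accepts from $R$, or all accepted edges if there are fewer. This is the minimum-weight basis of $R$ in the graphic matroid truncated to rank $K$.

The next lemma uses the sampling argument of Clarkson~\cite{Cla95} and of Karger, Klein, and Tarjan~\cite{KKT}. Lee and Santha~\cite{LS} prove the corresponding query bound for all matroids. We need a time bound.

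\begin{lemma}[Light forest]\label{le:forest}
If an item can be evaluated in $\Ot(1)$ time, then $\Kr(\{1,\dots,N\})$ can be computed with high probability in $\Ot(\sqrt{NK}+K)$ time.
\end{lemma}

\begin{proof}
Say that an item $e\notin R$ \emph{improves} $R$ if $e\in\Kr(R\cup\{e\})$. This happens exactly when the members of $\Kr(R)$ lighter than $e$ number fewer than $K$ and do not connect the endpoints of $e$. An item that does not improve $R$ does not improve any superset of $R$. If no item improves $R$, then $\Kr(R)$ is the answer.

Given $R$, run Kruskal's algorithm with union by size and without path compression, and stamp each link with the key of the edge that created it. Whether an item improves $R$ can then be tested in $\Ot(1)$ time, by following the links with lighter stamps.

Start with $R=\emptyset$ and proceed in rounds. Let $X$ be the set of items that improve $R$ at the start of a round. Using Lemma~\ref{le:grover}(a), draw $\min\{2K,|X|\}$ items of $X$ without replacement, and then add them to $R$. Stop if fewer than $2K$ items were drawn. The searches in one round take time
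\[
  \Ot\Bigl(K+\sqrt N+\sum_{i=1}^{2K}\sqrt{N/i}\Bigr)=\Ot(\sqrt{NK}+K).
\]

Suppose that $|X|>2K$, and imagine drawing one more item. It improves the new $R$ exactly when it lies in the basis of the old $R$ together with all $2K+1$ drawn items. That basis has at most $K$ members, so by symmetry this has probability at most $K/(2K+1)$. Hence each round at least halves $|X|$ in expectation. With high probability there are $O(\log n)$ rounds. In particular $|R|=\Ot(K)$, so rebuilding the test takes $\Ot(K)$ time per round.
\end{proof}

\subsection{Pseudocode}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{\QES}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Form the atoms, label the root blossoms that meet $F$ as \OUT{}, and call \Refresh{}.
\item If the queue has no valid entry within the time limit, advance the clock to the limit and stop.
\item Advance the clock to the first valid entry and carry out its event. Stop if it augments $M$. Otherwise call \Refresh{} and return to line~2.
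\end{enumerate}
\textbf{\Refresh}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(R1)] For each new atom $I$, search the adjacency lists of $I$ for the arc of least slack into $I$, and store it as $\best(I)$. This is Lemma~\ref{le:forest} with $K=1$.
\item[(R2)] \emph{Scan} each current period $J$ that has not been scanned. A scan applies Lemma~\ref{le:forest} twice to the adjacency lists of $P_J$, with $K=|J|$ and with due times as keys.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] Treat each arc into an atom $I$ with finite due time as an edge between $I$ and one extra node. Use the returned arcs to update the values $\best(I)$.
\item[(b)] Treat each \OUT--\OUT{} arc as an edge between two root blossoms. Add the returned arcs to the queue.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

The multigraph in (R2a) is a star with parallel edges. The scan therefore finds the earliest arc from $P_J$ into each atom and returns the $K$ earliest of these, or all of them if there are fewer.

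\subsection{Proof of Correctness}

\begin{lemma}\label{le:due}
Let $(u,v)$ be an arc.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $v$ is \OUT{}, then $\due(u,v)$ is constant while $u$ and $v$ remain in different root blossoms.
\item While $v$ is not \OUT{}, $\due(u,v)$ never decreases, and it changes only when the piece containing $v$ is relabeled or expanded.
\item The slacks of two arcs into the same atom differ by a constant while that atom exists.
\end{enumerate}
\end{lemma}

\begin{proof}
The slack falls at rate $2$ if $v$ is \OUT{} and at rate $1$ if $v$ is unlabeled. If $v$ lies in a nontrivial \IN{} piece $X$, the slack is constant and $z(X)/2$ falls at rate $1$. So due times do not change between events, and events do not change slacks.

When an unlabeled piece becomes \IN{}, the due time gains a nonnegative term. When a piece $X$ is expanded we have $z(X)=0$, so the due time is $t+\slack(u,v)$. Afterwards it is at least this value, unless $v$ has become \OUT{}. This proves the first two claims. For the third, all \OUT{} vertices move at the same rate, and so do all vertices of one atom.
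\end{proof}

\begin{lemma}\label{le:next}
Assume that all calls to Lemma~\ref{le:forest} succeed. After each \Refresh{}, if the next event of the search occurs at time $T$, then the first valid entry of the queue is an event at time $T$.
\end{lemma}

\begin{proof}
Each valid entry describes an event that would occur if nothing happened earlier, so its key is at least $T$. It suffices to find a valid entry with key at most $T$. This is immediate if the next event is an expansion. In the other cases we use the fact that fewer than $|J|$ steps have been taken since the scan of any current period $J$.

\emph{Grow.} Let the event be caused by $(u,v)$, where $v$ lies in the unlabeled atom $I$. If $u$ was \OUT{} when (R1) was applied to $I$, then $\best(I)$ has no more slack than $(u,v)$ by Lemma~\ref{le:due}(3), and we are done.

Otherwise $I$ existed before $u$ became \OUT{}. Let $J$ be the current period with $u\in P_J$. Then $I$ was an atom when $J$ was scanned, and at that moment $\due(u,v)\le T$ by Lemma~\ref{le:due}(2). If (R2a) returned an arc into $I$, then again $\best(I)$ has no more slack than $(u,v)$.

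If it did not, then it returned arcs into $|J|$ distinct atoms, all with due time at most $T$. Relabeling or expanding a piece takes a step for each of its atoms. So one of these atoms, $I'$, lies in a piece that has been neither relabeled nor expanded since the scan. The arc returned for $I'$ still has due time at most $T$. If $I'$ is unlabeled, then $\best(I')$ is an entry with key at most $T$. Otherwise $I'$ lies in an \IN{} piece. This piece is nontrivial because the due time is finite, and its expansion is an entry with key at most $T$.

\emph{Join.} Let the event be caused by $(u,v)$, where $u$ became \OUT{} no earlier than $v$. Let $J$ be the current period with $u\in P_J$. When $J$ was scanned, $u$ and $v$ were in different \OUT{} root blossoms, and $\due(u,v)=T$ by Lemma~\ref{le:due}(1). If (R2b) returned $(u,v)$, we are done. Otherwise there are two possibilities.

The first is that the returned forest contains a path between the root blossoms of $u$ and $v$ whose arcs have due time at most $T$. Since $u$ and $v$ are still in different root blossoms, some arc of the path still joins different root blossoms.

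The second is that the forest has $|J|$ arcs, all with due time at most $T$. Placing all of them inside root blossoms takes at least $|J|$ unions, so again one of them still joins different root blossoms.

In both cases this arc is a valid entry with key at most $T$.
\end{proof}

\subsection{Proof of the Running Time}

\begin{theorem}\label{th:search}
With high probability, \QES{} performs an Edmonds search on a graph with $n$ vertices and $m$ edges in $\Ot(\sqrt{mn}+n)$ time. The bound does not depend on the weights or on the number of dual adjustments.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{le:next}. We first check that items can be evaluated in $\Ot(1)$ time.

For each \OUT{} vertex we store the constant $y(v)+t$ and a pointer in a union-by-size structure that names its root blossom. For any other vertex, we find its atom by inspecting the $O(\log n)$ dyadic intervals that contain it. All vertices of an atom have had the same labels throughout the search, so their $y$-values have changed by the same amount. The atom stores this amount as a linear function of $t$, together with its label and the expansion time of its piece.

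We also keep prefix sums of the degrees, both in the order of the numbering and in the order in which vertices become \OUT{}. They let us address the concatenated adjacency lists of any atom or any set $P_J$. Maintaining all of this, and the queue, takes $\Ot(1)$ time per step, per vertex, and per returned arc.

Write $\vol(X)$ for the sum of the degrees of the vertices in $X$. There are $O(n)$ dyadic intervals, their volumes sum to $O(m\log n)$, and each is processed by (R1) at most once. By the Cauchy--Schwarz inequality, (R1) takes total time
\[
   \sum_I\Ot\bigl(\sqrt{\vol(I)}+1\bigr)=\Ot(\sqrt{mn}+n).
\]

Each period is scanned at most once. Periods of the same length are disjoint, and so are their sets $P_J$. Hence the scans of all periods of one length take time
\[
   \sum_J\Ot\bigl(\sqrt{\vol(P_J)\,|J|}+|J|\bigr)
   =\Ot\bigl(\sqrt{2mS}+S\bigr)=\Ot(\sqrt{mn}+n).
\]
There are $O(\log n)$ lengths. Fact~\ref{f:events} accounts for the remaining work.
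\end{proof}

\section{Our Full MWPM Algorithm}
\label{sec:full}

\subsection{Algorithm Overview}

Besides Edmonds searches, the \Liq{} algorithm uses a routine called \SearchOne{}, which acts on a relaxed state. An edge between root blossoms is \emph{eligible} if it is matched and has slack $0$, or is unmatched and has slack $-2$. The routine augments along a maximal set of disjoint eligible augmenting paths in the contracted graph. It then contracts a maximal set of new blossoms, adjusts the dual variables by one unit, and dissolves root blossoms with $z=0$.

We use the following properties of the algorithm.

\begin{lemma}[Imported from {\cite[Section~3]{DPS}}]\label{le:dps}
Let $G$ have a perfect matching and weights $\hat w:E\to\{0,\dots,U\}$, and let $\tau\ge1$. The \Liq{} algorithm runs $O(\log(nU))$ scales on $G$ together with at most $n$ pendant dummy vertices. In each scale, the working weight of an edge of $G$ is obtained from the leading bits of $(n/2+1)\hat w$ and from offsets stored at its endpoints. A scale consists of the following.
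\begin{enumerate}\setlength{\itemsep}{0pt}
\item Updates to the working weights, offsets, dual variables, and dummy vertices. These take $\Ot(m)$ time, and their effect on the state does not depend on the edge weights.
\item \SBL: for each set $B$ in a family of disjoint sets with $|B|<\tau$, a sequence of $O(|B|)$ Edmonds searches in the induced subgraph $G[B]$.
\item \FVR: $\tau$ calls to \SearchOne{}.
\end{enumerate}
After the last scale, deleting the dummy vertices leaves $O((n/\tau)\log(nU))$ free vertices. The resulting state is relaxed for weights of the form $w(u,v)=(n+2)\hat w(u,v)-p(u)-p(v)$.
\end{lemma}

A search in~\cite{DPS} may augment along several paths before it stops. Stopping at the first one does not affect the count in item~2, since there are at most $|B|/2$ augmentations in $B$.

We run the scales of Lemma~\ref{le:dps} with quantum subroutines. For \Fin{}, Duan, Pettie, and Su use a variant of the search that works with relaxed states. We avoid this variant by perturbing the weights.

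\begin{lemma}\label{le:final}
From the state left by the last scale, an MWPM for $\hat w$ can be found with $O((n/\tau)\log(nU))$ Edmonds searches and $O(m)$ further time.
\end{lemma}

\begin{proof}
Set $w^*(e)=yz(e)$ on the matched edges and the cycle edges of blossoms, and set $w^*(e)=w(e)-2$ on all other edges. Since the state is relaxed for $w$, it is exact for $w^*$, and $w-2\le w^*\le w$.

Double $w^*$, $y$, and $z$ to meet the parity conditions. Then repeatedly search from a single free vertex, with no time limit. Each search augments, because $G$ has a perfect matching. The final matching $M$ is an MWPM for $w^*$. For any perfect matching $M'$, with the undoubled weights,
\[
   w(M)\ge w^*(M)\ge w^*(M')\ge w(M')-n.
\]
Now $w(M')-w(M)=(n+2)(\hat w(M')-\hat w(M))$, and $\hat w$ is integral. Hence $\hat w(M)\ge\hat w(M')$.
\end{proof}

\subsection{Running-time Contributions}

The following bound is the main technical result of~\cite{MIG}. We include a short derivation, whose form we need in Section~\ref{sec:query}.

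\begin{lemma}[\cite{MIG}]\label{le:searchone}
With high probability, \SearchOne{} can be performed in $\Ot(\sqrt{mn})$ time.
\end{lemma}

\begin{proof}
The augmenting paths are found by the depth-first search of Gabow and Tarjan~\cite[Section~8]{GT91}; see also~\cite{Gab17}. The new blossoms are found by Edmonds' search for unweighted graphs. Both run on the contracted graph, where the adjacency list of a root blossom is the concatenation of the lists of its vertices.

Each of these routines reads each list at most once, in order, possibly with interruptions. It ignores an entry unless the entry is an eligible unmatched edge that extends a tree, closes a blossom, or completes an augmenting path. There are $O(n)$ such \emph{active} entries. Whether an entry is active can be tested in $\Ot(1)$ time from its weight and from the dual values, labels, blossom names, and time stamps at its endpoints. All other work takes $\Ot(n)$ time.

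Use Lemma~\ref{le:grover}(b) to jump to the next active entry of the current list, or to its end. This reproduces the classical execution exactly. There are $O(n)$ jumps, of total length $O(m)$, so they take $\Ot(\sqrt{mn})$ time by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{le:scale}
With high probability, one scale takes $\Ot(m+\tau\sqrt{mn})$ time.
\end{lemma}

\begin{proof}
In $\Ot(m)$ time we perform item~1 of Lemma~\ref{le:dps}, write the new weights to memory, and build the adjacency lists of the subgraphs $G[B]$. Let $m(B)$ be the number of edges of $G[B]$. By Theorem~\ref{th:search}, \SBL{} takes time
\[
  \sum_B |B|\cdot\Ot\bigl(\sqrt{m(B)|B|}+|B|\bigr)
  \le \tau\cdot\Ot\Bigl(\sqrt{\textstyle\sum_B m(B)\,\sum_B|B|}+n\Bigr)
  =\Ot(\tau\sqrt{mn}).
\]
By Lemma~\ref{le:searchone}, \FVR{} satisfies the same bound.
\end{proof}

\subsection{Proof of the Main Theorem}

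\begin{theorem}\label{th:main}
Let $G$ be a simple graph with $n$ vertices, $m$ edges, a perfect matching, and integer weights of magnitude at most $W$. In the QRAM model, an MWPM of $G$ can be found with high probability in time
\[
    \Ot\bigl(n\sqrt m\cdot\min\{\log W,\ \sqrt n\}\bigr),
\]
including the time to load the input.
\end{theorem}

\begin{proof}
Add $W$ to every weight, so that the weights lie in $\{0,\dots,2W\}$. This does not change which perfect matchings are optimal.

Suppose first that $\log W\le\sqrt n$, and take $\tau=\lceil\sqrt n\rceil$. Since $m\le n\sqrt m$, Lemma~\ref{le:scale} bounds the time for each of the $O(\log(nW))$ scales by $\Ot(n\sqrt m)$. By Lemma~\ref{le:final} and Theorem~\ref{th:search}, \Fin{} takes time
\[
   O\bigl(\sqrt n\log(nW)\bigr)\cdot\Ot(\sqrt{mn})=\Ot(n\sqrt m\log W).
\]

If $\log W>\sqrt n$, we do not scale. Double the weights and start from the exact state with $M=\emptyset$, no nontrivial blossoms, and $y\equiv2W$. Then $n/2$ searches, each from one free vertex, produce an MWPM in $\Ot(n^{3/2}\sqrt m)$ time.

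In both cases the number of quantum subroutine calls is polynomial in $n$, so with high probability all of them succeed.
\end{proof}

\section{A Subquadratic Query Bound}
\label{sec:query}

\subsection{From Probes to Quantum Queries}

We may assume that the graph is complete and has weights in $\{0,\dots,U\}$, where $U=(n+2)W$. To arrange this, add $(n+1)W$ to the weight of each edge and give each non-edge weight $0$. A perfect matching of $G$ then weighs at least $n^2W/2$. One that uses a non-edge weighs at most $(n/2-1)(n+2)W$, which is less. Write $\OPT(w)$ for the weight of an MWPM under $w$.

A \emph{probing algorithm} is a deterministic algorithm that finds an MWPM in the following setting. For each edge it is given a list of candidate weights, one of which is the true weight. Its only access to the true weights is by \emph{probes}, each of which asks whether a given candidate is correct. We charge it only for positive answers.

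We use the following case of a theorem of Lin and Lin.

\begin{lemma}[Imported from~\cite{LL}]\label{le:ll}
Suppose that a deterministic algorithm computes a function of a Boolean string, possibly under a promise, by reading at most $T$ bits, of which at most $Y$ are ones. Then the function can be computed with bounded error using $O(\sqrt{TY})$ quantum queries.
\end{lemma}

\begin{lemma}\label{le:transfer}
Suppose that a probing algorithm receives at most $Y\ge n$ positive answers on every instance with candidates in $\{0,\dots,U\}$. Then an MWPM for weights in $\{0,\dots,U\}$ can be found with bounded error using $O(n\sqrt Y\log^{3/2}(nU))$ quantum queries. This holds both for complete graphs and for complete bipartite graphs.
\end{lemma}

\begin{proof}
Let $w$ be the unknown weights. We maintain known integer weights $d$ with $w\le d\le U$, starting from $d\equiv U$. Let $\gamma=\OPT(d)-\OPT(w)\ge0$. Each round of the following procedure at least halves $\gamma$.

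Define $\tilde w(e)=d(e)$ if $w(e)=d(e)$. Otherwise define $\tilde w(e)=d(e)-2^j$, where $2^j$ is the largest power of two that is at most $d(e)-w(e)$. Then
\[
    w\le\tilde w\le (d+w)/2.
\]
Each $\tilde w(e)$ is one of $O(\log U)$ known candidates, namely $d(e)$ and the nonnegative numbers $d(e)-2^j$.

Run the probing algorithm on $\tilde w$, never repeating a probe, and let $M$ be its output. Then probe the edges of $M$ until their weights under $\tilde w$ are confirmed. Let $d'(e)$ be the confirmed candidate for $e$ if there is one, and otherwise the largest candidate not refuted. Thus $w\le\tilde w\le d'\le d$.

The instance with true weights $d'$ and the same candidate lists gives the same answers to all the probes. The probing algorithm is deterministic and correct, so $M$ is also an MWPM for $d'$. Therefore
\[
   \OPT(d')=d'(M)=\tilde w(M)\le\tfrac12\bigl(\OPT(d)+w(M)\bigr).
\]
With $\gamma'=\OPT(d')-\OPT(w)$, this gives
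\begin{equation}\label{eq:gap}
   0\le 2\gamma'\le\gamma-\bigl(\OPT(w)-w(M)\bigr).
\end{equation}
Replace $d$ by $d'$ and repeat. Initially $\gamma\le nU/2$, and $\gamma$ is an integer, so $\gamma=0$ after $\lceil\log_2(nU)\rceil$ rounds. By~\eqref{eq:gap}, the matching $M$ found in the next round is an MWPM for $w$.

Every probe asks whether some $w(e)$ lies in a given interval. Regard the answers to all such questions as a Boolean string. A quantum query to this string takes two queries to $w$. Over all rounds, the procedure reads $O(n^2\log^2(nU))$ bits of the string and sees $O(Y\log(nU))$ ones. Lemma~\ref{le:ll} completes the proof.
\end{proof}

\subsection{The Query Bounds}

\begin{theorem}\label{th:query}
An MWPM in a general graph can be found with bounded error using $O(n^{7/4}\log^2(nW))$ quantum queries in the matrix model.
\end{theorem}

\begin{proof}
We turn the scaling algorithm of Section~\ref{sec:full}, with $\tau=\lceil\sqrt n\rceil$, into a probing algorithm. At any moment, the working weight of an edge is a known function of its input weight. We remember all answers. An edge enters the matching or a blossom only after its weight has been confirmed, so the weights of those edges are known. The algorithm examines other edges in only two places.

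The first is the choice of the next event in an Edmonds search. Consider each edge from an \OUT{} vertex to an unlabeled vertex or to another \OUT{} root blossom. For each of its candidates, compute the time at which the edge would become tight if that candidate were correct. Discard candidates for which this time is in the past, or is later than the next expansion or the time limit. Probe the others in order of time until an answer is positive. A positive answer identifies the next event. If there is none, the search proceeds to the expansion or the time limit. By Fact~\ref{f:events}, a search on $k$ vertices receives $O(k)$ positive answers.

The second is the test of whether an entry is active in the proof of Lemma~\ref{le:searchone}. Here we probe just those candidates that would make the entry active. A call to \SearchOne{} therefore receives $O(n)$ positive answers.

One scale thus receives $O(\sum_B|B|^2+\tau n)=O(n^{3/2})$ positive answers, and \Fin{} receives $O(n^{3/2}\log(nU))$. Apply Lemma~\ref{le:transfer} with $Y=O(n^{3/2}\log(nU))$.
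\end{proof}

Classical algorithms need $\Omega(n^2)$ queries, already to find one edge of weight $1$ in a complete graph whose other edges have weight $0$. Quantum algorithms need $\Omega(n^{3/2})$ queries, already for bipartite graphs with weights $0$ and $1$~\cite{Zha05}.

For bipartite graphs, Lemma~\ref{le:transfer} attains the latter bound up to logarithmic factors. The probing algorithm in this case is the cutting-plane method of Blikstad et al.~\cite{Bli22}.

\begin{corollary}\label{cor:bip}
An MWPM in a bipartite graph with a given bipartition can be found with bounded error using $O(n^{3/2}\log^{5/2}(nW))$ quantum queries in the matrix model.
\end{corollary}

\begin{proof}
Let $H$ be the set of edges whose weights have been confirmed. Begin by confirming the weights on some perfect matching of the complete bipartite graph. For an integer $D$, let
\[
 Q=\Bigl\{y\in[-2nU,2nU]^V:\ \sum_v y(v)\le D+\tfrac12,\ \ y(u)+y(v)\ge w(u,v)\text{ for all }(u,v)\in H\Bigr\}.
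\]
While $Q$ has volume at least $(2n)^{-n}$, let $\bar y$ be its centroid. Probe the candidates for each edge $(u,v)$ that exceed $\bar y(u)+\bar y(v)$, until an answer is positive. If none is, then $\bar y$ is dual feasible, so $\OPT(w)\le D$ and we stop. Otherwise the edge joins $H$. By Gr\"unbaum's inequality~\cite{Gru60}, this multiplies the volume of $Q$ by at most $1-1/e$. So the test receives $O(n\log(nU))$ positive answers.

If the volume falls below $(2n)^{-n}$, then $H$ contains a perfect matching of weight greater than $D$. Otherwise, take an optimal dual solution for $H$ in $[-nU,nU]^V$, which the usual shortest-path potentials provide. Adding the cube $[0,1/(2n)]^V$ to it would give a subset of $Q$ of volume $(2n)^{-n}$.

Binary search on $D$ therefore finds $\OPT(w)$ and leaves an MWPM inside $H$. Apply Lemma~\ref{le:transfer} with $Y=O(n\log^2(nU))$.
\end{proof}

\section{Discussion and Open Problems}

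When loading is counted, Theorem~\ref{th:main} is optimal up to polylogarithmic factors for $m=\Theta(n^2)$ and polynomially bounded weights. We do not prove optimality in the other settings. The natural goal is time $\Ot(\sqrt{mn})$, times a polylogarithmic factor in $W$, for a graph that is already in memory. Our bound is larger by a factor of $\sqrt n$. Each search now meets that goal, but the scaling framework makes about $\sqrt n$ searches in sequence.

For query complexity in general graphs, a gap remains between $n^{3/2}$ and $n^{7/4}$. By Lemma~\ref{le:transfer}, a probing algorithm with a nearly linear number of positive answers would close it. The proof of Corollary~\ref{cor:bip} does not extend directly, because the dual program for a general graph has a variable for every odd set.

Finally, Theorem~\ref{th:query} and Corollary~\ref{cor:bip} bound only the number of queries. We do not know how to find an MWPM in a dense general graph in subquadratic quantum time.

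\appendix
\section{Previous Work}
\label{app:prior}

\subsection{Classical Algorithms}

Gabow~\cite{Gab85} introduced weight scaling for general graphs. That paper also treats blossoms that are being expanded as intervals of a list that is repeatedly split, a view that we use in Section~\ref{sec:search}. Gabow and Tarjan~\cite{GT91} reached time $\Ot(m\sqrt n\log W)$, and Duan, Pettie, and Su~\cite{DPS} sharpened this to $O(m\sqrt n\log(nW))$. Algebraic methods give time $\Ot(Wn^\omega)$, where $\omega$ is the exponent of matrix multiplication~\cite{CGS}.

For unweighted matching, the bounds $m^{1+o(1)}$~\cite{OAI} and $n^{2+o(1)}$~\cite{LLZ} were obtained in 2026. Known reductions extend such bounds to maximum-weight matchings that need not be perfect, at the price of a factor $W$~\cite{Pet12}. For that variant with small weights, the resulting classical algorithm can be faster than ours. These reductions do not give a polylogarithmic dependence on $W$.

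\subsection{Quantum Algorithms}

Ambainis and \v{S}palek~\cite{AS06} solved unweighted bipartite matching in $\Ot(n\sqrt m)$ time. D\"orn~\cite{Dor09} obtained the same bound for unweighted general graphs, and time $\Ot(n\sqrt m\,W)$ for weighted bipartite graphs. Theorem~\ref{th:main} extends the $n\sqrt m$ bound to weighted general graphs with a logarithmic dependence on $W$. The only earlier quantum speedup for that problem that we know of is~\cite{MIG}, whose framework and whose bound for \SearchOne{} we use.

For unweighted matching in the matrix model, Lin and Lin~\cite{LL} proved an $O(n^{7/4})$ query bound for bipartite graphs, and Kimmel and Witter~\cite{KW21} extended it to general graphs. Blikstad et al.~\cite{Bli22} improved the bipartite bound to $O(n^{3/2}\log^2 n)$. A very recent preprint~\cite{Tight} gives tight query bounds for maximum matching in unweighted general graphs, and Theorem~\ref{th:query} gives no improvement in that case. Our contribution in Section~\ref{sec:query} is Lemma~\ref{le:transfer}, which carries the arguments of~\cite{LL,KW21,Bli22} over to arbitrary integer weights at a polylogarithmic cost.

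\end{document}
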